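\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\uns}{\mathrm{u}}
\newcommand{\sta}{\mathrm{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xb}{\bar{x}}
\newcommand{\yb}{\bar{y}}
\newcommand{\zb}{\bar{z}}
\newcommand{\tb}{\bar{t}}

\title{A short proof of the breakdown of the 2D heteroclinic connection
in the Hopf-zero singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
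\maketitle

\section*{Summary}
Baldom\'a, Castej\'on and Seara found a formula of Melnikov type for the exponentially
small distance between the two-dimensional invariant manifolds in a class of analytic
unfoldings of the Hopf-zero singularity, and an upper bound for generic unfoldings.
We give a short, self-contained proof of their theorem, in the conservative and in the
dissipative setting. The manifolds are constructed orbit by orbit with a single
contraction, and their difference is evaluated by one a priori inequality for its Fourier
coefficients. We also correct three details of the original statement.

{\sl Keywords:} Hopf-zero singularity, exponentially small splitting, Melnikov integral,
Lyapunov--Perron method.

\section{Introduction}
A critical point of a vector field in $\RR^3$ is a Hopf-zero singularity if its eigenvalues
are $0$ and $\pm i\alpha_0$, with $\alpha_0>0$. We deal with the analytic unfoldings
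studied in~\cite{BCS18a}. Written in normal form up to order two~\cite{GH90}, and with
$\delta=\sqrt\mu$, they are
\begin{equation}\label{system}
\begin{aligned}
\frac{d\xb}{d\tb}&=\xb(\nu-\beta_1\zb)+\yb(\alpha_0+\alpha_1\nu+\alpha_2\mu+\alpha_3\zb)
 +\delta^q\bar f,\\
\frac{d\yb}{d\tb}&=-\xb(\alpha_0+\alpha_1\nu+\alpha_2\mu+\alpha_3\zb)+\yb(\nu-\beta_1\zb)
 +\delta^q\bar g,\\
\frac{d\zb}{d\tb}&=-\mu+\zb^2+\gamma_2(\xb^2+\yb^2)+\delta^q\bar h .
\end{aligned}
\end{equation}
Here $\mu,\beta_1,\gamma_2>0$ and $q\ge0$. The functions $\bar f$, $\bar g$ and
$\bar h-\gamma_3\mu^2-\gamma_4\nu^2-\gamma_5\mu\nu$ are real analytic and of order three
in $(\xb,\yb,\zb,\mu,\nu)$. In the \emph{conservative case} the vector field is divergence
free, $\beta_1=1$ and $\nu=0$. In the \emph{dissipative case} $\nu$ is a second parameter.

If $\nu=0$ and $\bar f=\bar g=\bar h=0$, the saddle-foci $(0,0,\pm\delta)$ are joined by an
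ellipsoid of heteroclinic orbits,
$$
a^{-2}(\xb^2+\yb^2)+\zb^2=\mu,\qquad a=\sqrt{(\beta_1+1)/\gamma_2}.
$$
For suitable $\nu$ such a surface is present in the normal form of every order, so its
breakdown is smaller than any power of $\mu$. The size of this breakdown is one of the
ingredients needed to find Shilnikov orbits in analytic unfoldings~\cite{DIKS13,BIS20}.

\subsection{The regular and the singular case. Main result}
The case $q>0$ is called regular, and the case $q=0$ singular. We first define the
constants that enter the result. We write $\phi^{[n]}$ for the $n$-th Fourier coefficient
of a function $\phi$ with respect to its angular variable, and we put
$$
\bar G=\xb\bar f+\yb\bar g+a^2\zb\bar h,\qquad
\ee=(a\cos\theta,a\sin\theta,-i),\qquad \Lambda=\frac{2+i\alpha_3}{\beta_1}.
$$
Expand $\bar G(w\ee,0,0)^{[1]}=\sum_{n\ge4}m_nw^n$. Let $\bar h_3$ and $\bar G_4$ be the
homogeneous parts of degree three of $\bar h$ and of degree four of $\bar G$, at
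$\mu=\nu=0$. The real numbers $\CC_1$, $\CC_2$, $L_0$ are given by
\begin{gather}
\CC=\CC_1-i\CC_2=\frac{4\pi}{\beta_1}\sum_{n\ge4}
 m_n\frac{(\alpha_0/\beta_1)^{n+\Lambda-1}}{\Gamma(n+\Lambda)},\label{defC}\\
L_0=\frac1{\beta_1}\Big(\bar h_3(i\ee)-\frac{2\gamma_2}{3\beta_1+2}\,
 \bar G_4(i\ee)\Big)^{[0]}.\label{defL0}
\end{gather}
The series~\eqref{defC} is the Borel transform of~\cite[Theorem~2.5]{BCS18a}. The phase is
$$
\bar\vartheta=\frac{\alpha_0u}{\delta}+\frac1{\beta_1}
\big[\alpha_3\log\cosh(\beta_1u)-(\alpha_3+\alpha_0L_0\delta^q)\log\delta\big].
$$

\begin{theorem}\label{main}
Let $q\ge0$. There is $\beta_*\in(0,\beta_1)$, arbitrary if $q>0$, such that for small
$\mu$ and $|\nu|\le\beta_*\delta$ system~\eqref{system} has two saddle-foci
$$
\bar S_\pm=(0,0,\pm\delta)+\OO\big(\delta^q(\delta^2+\nu^2/\delta)\big).
$$
The unstable manifold of $\bar S_-$ and the stable manifold of $\bar S_+$ are
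two-dimensional.

Moreover, there is a function $\nu_0(\mu)=\OO(\delta^{q+2})$, equal to zero in the
conservative case, with the following property. Let $T_0>0$, $|u|\le T_0$ and
$\nu=\nu_0(\mu)$. For small $\mu$ these manifolds first meet the plane
$\zb=\delta\tanh(\beta_1u)$ along curves given in polar coordinates by
$\bar r=\bar r^{\uns,\sta}(u,\theta)$, and
$$
\bar r^\uns-\bar r^\sta=\sqrt{\frac{\gamma_2}{\beta_1+1}}\;
\frac{e^{-\frac{\alpha_0\pi}{2\beta_1\delta}}}{\delta^{1+\frac2{\beta_1}-q}}\,
\cosh^{1+\frac2{\beta_1}}(\beta_1u)\;\mathcal D,
$$
where, as $\mu\to0^+$ and uniformly in $u$ and $\theta$,
\begin{equation}\label{formula1}
\mathcal D=\CC_1\cos(\theta+\bar\vartheta)+\CC_2\sin(\theta+\bar\vartheta)
+\OO(\delta^q+\delta).
\end{equation}
More precisely, with the Melnikov integral $\CC(\delta,0)=\CC+\OO(\delta^2)$ defined
in~\eqref{defCdelta},
\begin{equation}\label{formula2}
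\mathcal D=\re\Big(\CC(\delta,0)\,e^{\alpha_2\delta\left(iu-\frac\pi{2\beta_1}\right)}
e^{i(\theta+\bar\vartheta)}\Big)+\OO(\delta^q).
\end{equation}
\end{theorem}

For $q=0$ the theorem is an upper bound, exactly as in~\cite{BCS18a}. The asymptotic
formula for that case involves a Stokes constant and is the subject of~\cite{BCS18b}.

\begin{remark}\label{corrections}
Theorem~\ref{main} is Theorem~1.1 of~\cite{BCS18a}, which we quote in its arXiv version
of August 2016, with three corrections.
\begin{enumerate}
\item The remainder printed there is $\OO(\delta^q+\delta^3)$. For $q\le1$ this is the
remainder in~\eqref{formula1}. For $q>1$ it is false in general. Take $\bar f=\zb^4$,
$\bar g=\bar h=0$, $\beta_1=1$ and $\alpha_2\neq0$. The only nonzero $m_n$ is $m_5=a/2$,
so $\CC\ne0$, and by~\eqref{formula2} the remainder in~\eqref{formula1} has exact
order~$\delta$. Formula~\eqref{formula2} restores the printed accuracy for every $q$, and
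improves it for $q>3$.
\item Expanding~\eqref{defL0} gives the constant of~\cite[Remark~5.7]{BCS18a}, except
that the quantity $\rho_0$ in that remark has an extra factor $1/\beta_1$. As a check
on~\eqref{defL0}, the change $(\xb,\yb)\mapsto(1+\delta^q\zb)(\xb,\yb)$ should not affect
$L_0$. It adds $2(\beta_1+1)$ to $\bar h_3(i\ee)$ and $a^2(3\beta_1+2)$ to
$\bar G_4(i\ee)$, and these contributions cancel.
\item The critical points are stated there to exist for $|\nu|<\beta_1\delta$, with
displacement $\OO((\mu^2+\nu^2)^{(q+1)/2})$. Let $\bar f=\bar g=0$. If $\bar h=\zb^3$ and
$\nu=0$, the displacement has exact order $\delta^{q+2}$. If $\bar h=\gamma_4\nu^2$,
$q=0$ and $\gamma_4\nu^2>\mu$, there are no critical points. This correction does not
affect the splitting formula.
\end{enumerate}
\end{remark}

\subsection{Exponentially small splitting. Previous work and the present proof}
Since Lazutkin~\cite{Laz84}, exponentially small splitting has usually been measured by
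continuing the invariant manifolds to the vicinity of the complex singularities of the
unperturbed connection. For rapidly forced systems, the Melnikov prediction was justified
in this way in~\cite{DS92,Gel97}. Sauzin~\cite{Sau01} and Lochak, Marco and
Sauzin~\cite{LMS03} wrote the manifolds as graphs, whose difference solves a linear
transport equation, and conjugated that equation to one with constant coefficients. This
step remains in use, see for instance~\cite{Gul26}. For the Hopf-zero singularity, the
one-dimensional connection is treated in~\cite{BS06,BCS13}.

The only proof of Theorem~\ref{main} that we know is the one in~\cite{BCS18a}, several of
whose lemmas are proved in the thesis~\cite{Cas15}. It starts from the normal form of order
three and adapts coordinates to each critical point. It solves a nonlinear partial
differential equation in spaces of Fourier series, using curved paths of integration, and
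returns to common coordinates. Two more partial differential equations are then solved to
straighten the equation of the difference. The Melnikov integral is computed monomial by
monomial, with uniform asymptotics for the Gamma function.

From~\cite{BCS18a} we keep the general plan, the description of the manifolds as graphs
over height and angle, and the linear equation for their difference. The proof becomes
short for the following reasons.
\begin{itemize}
\item We add the function that defines the ellipsoid as a fourth unknown. The variational
equations become triangular, and one Lyapunov--Perron contraction in real time, with
complex data, produces the manifolds. No derivative is lost, and no further normal form or
adapted coordinates are needed.
\item We do not straighten the equation of the difference. After an explicit change of
angle, one inequality in an exponentially weighted norm gives both the upper bound and the
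leading term. This kind of estimate is not new: it is in the spirit of Levinson's
asymptotic integration, and related ones are used for differences of solutions
in~\cite{BCS13,GGSZ21}.
\item The Melnikov integral is read off from Hankel's formula. The average of the
difference is controlled by the intermediate value theorem or, in the conservative case, by
the standard flux argument, applied to a horizontal disc.
\end{itemize}
No result of the works just cited is used below.

Section~\ref{sec:scheme} states the intermediate results and deduces Theorem~\ref{main}
from them. Section~\ref{sec:exp} contains the exponentially small estimates. The manifolds
are constructed in Section~\ref{sec:manifolds}, and the equation for their difference is
derived in Section~\ref{sec:difference}.

\section{Scheme of the proof}\label{sec:scheme}

\subsection{Preliminaries}
\subsubsection{Scalings and notation}
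We put $d=\beta_1$, $\eps=\delta^q\le1$ and
$$
(\xb,\yb,\zb)=\delta(ax,ay,z),\qquad t=d\delta\tb,\qquad \nu=\eps\delta^2\sigma,
$$
$$
\omega=\frac{\alpha_0+\alpha_2\delta^2}{d\delta},\qquad \gamma=\frac{\alpha_3}d,\qquad
\lambda=\frac2d,\qquad B=1+\frac1d,
$$
so that $\Lambda=\lambda+i\gamma$. Let $p=(x,y,z)$, $\zeta_\pm=x\pm iy$ and
$\eta=x^2+y^2+z^2-1$. System~\eqref{system} gives
\begin{equation}\label{scaled}
\begin{aligned}
\dot\zeta_\pm&=-\big(z\pm i(\omega+\gamma z)\big)\zeta_\pm+\eps F_\pm(p),\\
\dot z&=1-z^2+B\eta+\eps H(p),\\
\dot\eta&=\lambda z\eta+\eps G(p),
\end{aligned}
\end{equation}
where
\begin{gather*}
F_\pm=\frac{\delta\sigma}d(1\mp i\alpha_1)\zeta_\pm+\frac{\bar f\pm i\bar g}{ad\delta^2},
\qquad H=\frac{\bar h}{d\delta^2},\\
G=\zeta_-F_++\zeta_+F_-+2zH=\frac{2\delta\sigma}d\zeta_+\zeta_-+\frac{2\bar G}{a^2d\delta^3}.
\end{gather*}

\begin{lemma}\label{lem:points}
The assertions of Theorem~\ref{main} about the critical points hold. Let $S_\pm$ be these
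points in the scaled variables. There is a radius, independent of $\delta$ and $\nu$, such
that every backward orbit that stays within this distance of $S_-$ tends to $S_-$. The same
is true for forward orbits and $S_+$.
\end{lemma}

Except in this lemma, we assume $|\sigma|\le\sigma^*$, where $\sigma^*$ is a constant
chosen in Section~\ref{sec:average}. We fix $T>dT_0$. The letter $K$, and the constants
implicit in $\OO$ and in $\asymp$ (comparable in size), may depend on the unfolding, on
$\sigma^*$ and on $T$, but not on $\delta$ or $\sigma$. Three large constants
$\kappa_0,\kappa_1,\kappa$ will be chosen in this order, and $K$ does not depend on any of
them until it has been chosen. Finally, $\delta$ is taken small enough.

For some $r_0>0$ and all complex $p$ with $|p|\le r_0/\delta$, writing
$\langle p\rangle=1+|p|$, we have
\begin{equation}\label{boundsFGH}
|F_\pm|+|H|+|\nabla G|\le K\delta\langle p\rangle^3,\qquad
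|G|\le K\delta\langle p\rangle^4,\qquad |\nabla H|\le K\delta\langle p\rangle^2.
\end{equation}
Since $\mu,\nu=\OO(\delta^2)$, the leading terms are
\begin{equation}\label{leading}
\begin{aligned}
H&=\frac\delta d\,\bar h_3(ax,ay,z)+\OO(\delta^2\langle p\rangle^4),\\
G&=\frac{2\delta\sigma}d(x^2+y^2)+\frac{2\delta}{a^2d}\,\bar G_4(ax,ay,z)
 +\OO(\delta^2\langle p\rangle^5).
\end{aligned}
\end{equation}

\subsubsection{The unperturbed system}
We use coordinates $(v,\theta,\eta)$ defined by
\begin{equation}\label{coords}
z=\tanh v,\qquad \zeta_\pm=re^{\pm i\theta},\qquad
r=\frac{\sqrt{1+\eta\cosh^2v}}{\cosh v}.
\end{equation}
The plane in Theorem~\ref{main} is $v=\beta_1u$. Let $P(v,\theta)$ be the point with
coordinates $(v,\theta,0)$. If we set $\eps=0$ in~\eqref{scaled}, the sphere $\eta=0$ is
invariant, and the solution through $P(v,\theta)$ is
$$
p^0(t)=P\big(v+t,\ \theta+\Phi_0(v)-\Phi_0(v+t)\big),\qquad
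\Phi_0(v)=\omega v+\gamma\log\cosh v.
$$
Logarithms and powers are principal; note that $\re\cosh v>0$ for $|\im v|<\pi/2$.
The singularities of $P$ nearest to the real axis are $v=\pm i\pi/2$. We set
$\ell=\ell(v)=\cos(\im v)$ and
\begin{gather*}
D_{\kappa,T}=\{v\in\mathbb C:\ |\im v|<\pi/2,\ \ \ell>\kappa\delta,\ \ |\re v|<T\ell\},\\
\TT_j=\{\theta\in\mathbb C/2\pi\mathbb Z:\ |\im\theta|<j\}.
\end{gather*}
The domain $D_{\kappa,T}$ is convex, and $|\cosh v|\asymp\ell$ on it. For real $v$ one has
$\ell=1$.

\subsection{The invariant manifolds as graphs}
\begin{theorem}\label{thm:manifolds}
For every $T>0$ there is $\kappa_0$ such that, for small $\delta$, there are holomorphic
functions $\eta^\uns,\eta^\sta$ on $D_{\kappa_0,T}\times\TT_4$, continuous in $\sigma$,
with the following properties. For real $(v,\theta)$ they are real, and their graphs are
the first intersections of $W^\uns(S_-)$ and $W^\sta(S_+)$ with the planes $z=\tanh v$.
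On the whole domain,
\begin{equation}\label{boundeta}
|\eta^{\uns,\sta}|\le K\eps\delta\ell^{-3},\qquad
|\eta^{\uns,\sta}-\eps\eta_0^{\uns,\sta}|\le K\eps^2\delta^2\ell^{-4},
\end{equation}
where, with the upper sign in the unstable case,
$$
\eta_0^{\uns,\sta}(v,\theta)=\cosh^\lambda v\int_{\mp\infty}^0
\frac{G(p^0(t))}{\cosh^\lambda(v+t)}\,dt.
$$
\end{theorem}
Lemma~\ref{lem:points} and Theorem~\ref{thm:manifolds} are proved in
Section~\ref{sec:manifolds}.

\subsection{The Melnikov integral}
The first Fourier coefficient of $G(p^0(t))$ with respect to $\theta$ is
$e^{i(\Phi_0(v)-\Phi_0(v+t))}G(P(v+t,\cdot))^{[1]}$. Moving the line of integration from
$v+\RR$ to $\RR$, we get
\begin{equation}\label{melnikov}
\frac{(\eta_0^\uns-\eta_0^\sta)^{[1]}(v)}{\cosh^\lambda v}
=a^{-2}\delta^{-2-\Lambda}e^{-\omega\pi/2}\,\CC(\delta,\nu)\,e^{i\Phi_0(v)}.
\end{equation}
Here, with $\bar P$ denoting the point $P$ in the original variables,
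\begin{equation}\label{defCdelta}
\CC(\delta,\nu)=\frac2d\,\delta^{\Lambda-1}e^{\omega\pi/2}\int_{-\infty}^{\infty}
\frac{e^{-i\omega t}}{\cosh^\Lambda t}\,
\bar G\big(\bar P(t,\cdot),\delta^2,\nu\big)^{[1]}\,dt.
\end{equation}

\begin{proposition}\label{prop:melnikov}
One has $\CC(\delta,0)=\CC+\OO(\delta^2)$ and $\CC(\delta,\nu)=\CC(\delta,0)+\OO(\nu)$.
\end{proposition}
The proof is in Section~\ref{sec:melnikov}.

\subsection{The difference}
Let $\Delta=\eta^\uns-\eta^\sta$. The next theorem, proved in
Section~\ref{sec:difference}, gives a transport equation for $\Delta$. Its point is that
the coefficients that depend on the angle have small integrals along the imaginary axis.

\begin{theorem}\label{thm:difference}
There is $\kappa_1$ such that, on $D=D_{\kappa_1,T}$, there are holomorphic functions
$\varphi:D\times\TT_1\to\TT_2$, $k:D\times\TT_2\to\mathbb C$ and $\Phi:D\to\mathbb C$, real
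for real arguments, with the following properties.
\begin{enumerate}
\item $\Delta(v,\theta)=\cosh^\lambda v\;k(v,\varphi(v,\theta))$, and
\begin{equation}\label{boundphi}
|\varphi-\theta|+|\partial_\theta\varphi-1|\le K\eps\delta\ell^{-1},\qquad
|k|\le K\eps\delta\ell^{-3-\lambda}.
\end{equation}
\item For some holomorphic functions $b_1,b_2$ on $D\times\TT_2$, real for real arguments,
\begin{equation}\label{eqk}
\partial_vk=(\Phi'(v)+b_1)\,\partial_\varphi k+b_2k,\qquad
|b_1|+|b_2|\le K\eps\delta\ell^{-2}.
\end{equation}
\item $\Phi(0)=0$, $\re\Phi'\ge\omega/2$ and, for $v\in D$ real or purely imaginary,
\begin{equation}\label{phase}
\Phi(v)=\Phi_0(v)+\eps\,\frac{\alpha_0L_0}d\log\cosh v+\OO(\eps).
\end{equation}
\end{enumerate}
\end{theorem}

Equation~\eqref{eqk} does not force the average of $\Delta$ to be exponentially small.
The average is handled by the following lemma, proved in Section~\ref{sec:average}. It is
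the only place where the conservative and dissipative cases differ.

\begin{lemma}\label{lem:average}
In the conservative case, and in the dissipative case for a suitable
$\sigma=\sigma_0(\delta)\in[-\sigma^*,\sigma^*]$,
$$
|\Delta^{[0]}(0)|\le K\eps\delta\max_{\theta\in\RR}|\Delta(0,\theta)|.
$$
\end{lemma}

We define $\nu_0(\mu)=\eps\delta^2\sigma_0(\delta)$, with $\sigma_0=0$ in the conservative
case. For this value of $\nu$, the function $k$ on the real domain is determined, to
leading order, by one Fourier coefficient at one point near the singularity.

\begin{proposition}\label{prop:fourier}
Let $\sigma=\sigma_0(\delta)$, and let $\kappa>\kappa_1$ be a large enough constant. Put
$$
v_*=-i\arccos(\kappa\delta),\qquad V=-\im\Phi(v_*),\qquad
M=\sup_{\TT_2}|k(v_*,\cdot)|.
$$
Then, for real $\varphi$ and $v\in(-T,T)$,
$$
k(v,\varphi)=2\,\re\Big(k^{[1]}(v_*)\,e^{i(\varphi+\Phi(v)-\Phi(v_*))}\Big)
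+\OO(\eps Me^{-V}).
$$
\end{proposition}
The proof is in Section~\ref{sec:fourier}.

\subsection{The leading term. End of the proof of Theorem~\ref{main}}
Fix $\kappa$ as in Proposition~\ref{prop:fourier}, and let
$\mathcal E=\eps\delta^{-2-\lambda}e^{-\omega\pi/2}$. Since
$\cosh v_*=\ell(v_*)=\kappa\delta$, formula~\eqref{phase} gives
\begin{equation}\label{phasestar}
\Phi(v_*)=\Phi_0(v_*)+\eps\,\frac{\alpha_0L_0}d\log\delta+\OO(\eps).
\end{equation}
As $\gamma$ and $L_0$ are real, $V=\omega\pi/2+\OO(1)$. By~\eqref{boundphi},
$M\le K\eps\delta^{-2-\lambda}$, and so $Me^{-V}\le K\mathcal E$.

We compute $k^{[1]}(v_*)$ along the loop $\varphi=\varphi(v_*,\theta)$,
$0\le\theta\le2\pi$. On it, $e^{-i\varphi}\partial_\theta\varphi=e^{-i\theta}+\OO(\eps)$
by~\eqref{boundphi}. Hence, by~\eqref{boundeta},
$$
k^{[1]}(v_*)=\frac1{2\pi}\int_0^{2\pi}\frac{\Delta(v_*,\theta)}{\cosh^\lambda v_*}\,
e^{-i\varphi}\,\partial_\theta\varphi\,d\theta
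=\eps\,\frac{(\eta_0^\uns-\eta_0^\sta)^{[1]}(v_*)}{\cosh^\lambda v_*}
+\OO(\eps^2\delta^{-2-\lambda}).
$$
Now~\eqref{melnikov}, \eqref{phasestar} and Proposition~\ref{prop:melnikov} yield
$$
k^{[1]}(v_*)e^{-i\Phi(v_*)}=a^{-2}\mathcal E\Big(\CC(\delta,0)\,
e^{-i(\gamma+\eps\alpha_0L_0/d)\log\delta}+\OO(\eps)\Big).
$$
For real $\theta$ and $v=\beta_1u$ we have
$\varphi+\Phi(v)=\theta+\Phi_0(v)+\OO(\eps)$, and
$$
\Phi_0(v)-(\gamma+\eps\alpha_0L_0/d)\log\delta=\bar\vartheta+\alpha_2\delta u.
$$
Proposition~\ref{prop:fourier} therefore gives
$$
\Delta=2a^{-2}\mathcal E\cosh^\lambda v\,
\Big[\re\big(\CC(\delta,0)e^{i(\theta+\bar\vartheta+\alpha_2\delta u)}\big)+\OO(\eps)\Big].
$$
Finally, by~\eqref{coords} and~\eqref{boundeta},
$$
\bar r^\uns-\bar r^\sta=\frac{a\delta\,\Delta}{r^\uns+r^\sta}
=\frac{a\delta}2\,\Delta\cosh v\;\big(1+\OO(\eps\delta)\big).
$$
This proves~\eqref{formula2}, and~\eqref{formula1} follows from
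$\CC(\delta,0)=\CC+\OO(\delta^2)$. The rest of the theorem is
Lemma~\ref{lem:points}.\qed

\section{The exponentially small estimates}\label{sec:exp}

\subsection{The Melnikov integral. Proof of Proposition~\ref{prop:melnikov}}
\label{sec:melnikov}
Write $t=-i\pi/2+i\delta w$. Then
$$
e^{\omega\pi/2}e^{-i\omega t}=e^{\omega\delta w},\qquad \cosh t=\sin\delta w,\qquad
\bar P=\frac\delta{\sin\delta w}\,(a\cos\theta,a\sin\theta,-i\cos\delta w).
$$
Let $\mathcal H$ be the Hankel contour that comes from $-\infty$ along the negative axis,
turns counterclockwise around the circle $|w|=R_0$ and goes back. Let $\mathcal H_\delta$
be its part in $|w|\le1/\delta$. We deform the real line in~\eqref{defCdelta} into
$\mathcal H_\delta$, run backwards, together with the two halves of the line
$\im t=-\pi/2-1$. If the constant $R_0$ is large, $\bar P$ stays in a small fixed ball
during the deformation, and $\cosh t$ does not cross the negative axis.

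The half-lines contribute $\OO(\delta^{\lambda-1}e^{-\omega})$, and the loop contributes
$$
\frac2{id}\int_{\mathcal H_\delta}e^{\omega\delta w}
\Big(\frac\delta{\sin\delta w}\Big)^\Lambda\,\bar G(\bar P,\delta^2,\nu)^{[1]}\,dw.
$$
Since $\partial_\nu\bar G$ is bounded on the whole contour, $\partial_\nu\CC(\delta,\nu)$
is bounded. This is the second assertion.

On $\mathcal H_\delta$ we have $\delta/\sin\delta w=w^{-1}(1+\OO(\delta^2|w|^2))$ and
$\bar P=\ee/w+\OO(\delta^2|w|)$. Also $\omega\delta=\alpha_0/d+\OO(\delta^2)$. Hence for
$\nu=0$ the integrand is
$$
e^{\alpha_0w/d}\sum_{n\ge4}m_nw^{-n-\Lambda}
+\OO\big(\delta^2|w|^2e^{\alpha_0\re w/(2d)}\big).
$$
The series converges uniformly on $\mathcal H$, and extending the integral to $\mathcal H$
costs an exponentially small error. Hankel's formula
$\frac1{2\pi i}\int_{\mathcal H}e^{xw}w^{-s}dw=x^{s-1}/\Gamma(s)$, valid for $x>0$, now
gives $\CC(\delta,0)=\CC+\OO(\delta^2)$.\qed

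\subsection{The average. Proof of Lemma~\ref{lem:average}}\label{sec:average}
\subsubsection{The conservative case}
The curve $\eta=\eta^\uns(0,\theta)$ in the plane $z=0$ bounds a flat disc. It also bounds
a disc in $W^\uns(S_-)\cap\{z\le0\}$, made of $S_-$ and the backward orbits of the curve.
The vector field is divergence free and tangent to the second disc, so its flux through the
flat disc is zero. The same holds for the stable curve. The area element in the plane is
$\frac12d\eta\,d\theta$, so subtracting the two fluxes gives
$$
\int_0^{2\pi}\!\!\int_{\eta^\sta(0,\theta)}^{\eta^\uns(0,\theta)}
(1+B\eta+\eps H)\,d\eta\,d\theta=0 .
$$
The integrand is $1+\OO(\eps\delta)$, and the claim follows.

\subsubsection{The dissipative case}
By~\eqref{boundeta} and~\eqref{leading},
$$
\Delta^{[0]}(0)=\eps\delta\big(I\sigma+J+\OO(\delta)\big),\qquad
I=\frac2d\int_{-\infty}^\infty\frac{dt}{\cosh^{2+\lambda}t}>0,
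$$
where $J$, the contribution of $\bar G_4$, is independent of $\delta$, $\sigma$ and
$\sigma^*$. Take $\sigma^*=1+|J|/I$. For small $\delta$, the continuous function
$\sigma\mapsto\Delta^{[0]}(0)$ changes sign on $[-\sigma^*,\sigma^*]$. We let
$\sigma_0(\delta)$ be one of its zeros. This choice does not involve $T$.\qed

\subsection{The Fourier coefficients. Proof of Proposition~\ref{prop:fourier}}
\label{sec:fourier}
We first work on the segment $v=i\tau$, $|\tau|\le\tau_*=\arccos(\kappa\delta)$. The
function $\psi(\tau)=\im\Phi(i\tau)$ is odd, and satisfies $\psi'\ge\omega/2$ and
$\psi(\tau_*)=V$. Define
$$
N_n=\max_{|\tau|\le\tau_*}e^{-|\psi(\tau)|}\,|k^{[n]}(i\tau)|,\qquad
N=\sum_{n\in\mathbb Z}(1+|n|)N_n .
$$
The sum is finite because $k$ is bounded and holomorphic on $D\times\TT_2$. Since $k$ is
real for real arguments, $N_{-n}=N_n$. We shall prove that $N\le KMe^{-V}$.

Let $R=b_1\partial_\varphi k+b_2k$. Equation~\eqref{eqk} reads
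$(k^{[n]})'=in\Phi'k^{[n]}+R^{[n]}$. The $j$-th Fourier coefficients of $b_1$ and $b_2$ are
bounded by $K\eps\delta\ell^{-2}e^{-|j|}$. Therefore
$$
|R^{[n]}(i\tau)|\le\frac{K\eps\delta}{\cos^2\tau}\,e^{|\psi(\tau)|}\,\hat N_n,\qquad
\hat N_n=\sum_je^{-|n-j|}(1+|j|)N_j,\qquad \sum_n\hat N_n\le3N.
$$

For $n\ge1$ we integrate from the lower end $v_*$ of the segment:
\begin{equation}\label{duhamel}
k^{[n]}(v)=e^{in(\Phi(v)-\Phi(v_*))}k^{[n]}(v_*)+E_n(v),\qquad
E_n(v)=\int_{v_*}^ve^{in(\Phi(v)-\Phi(w))}R^{[n]}(w)\,dw.
\end{equation}
The first term is at most $Me^{-n}e^{-n(\psi(\tau)+V)}\le Me^{-n}e^{|\psi(\tau)|-V}$. For
$s\le\tau$ we have $|\psi(s)|-|\psi(\tau)|\le\psi(\tau)-\psi(s)$, and so
\begin{equation}\label{boundE}
e^{-|\psi(\tau)|}|E_n(i\tau)|\le K\eps\hat N_n\int_{-\tau_*}^\tau
e^{-(n-1)\omega(\tau-s)/2}\,\frac{\delta\,ds}{\cos^2s}
\le\frac{K\eps\hat N_n}{\kappa n}.
\end{equation}
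Indeed, the integral is at most $2\delta\tan\tau_*\le2/\kappa$ if $n=1$, and at most
$2/((n-1)\omega\delta\kappa^2)$ if $n\ge2$. The factor $1/n$ makes up for the derivative
in~$R$.

For $n=0$ we integrate from $v=0$. By~\eqref{boundphi} and Lemma~\ref{lem:average},
$$
|k^{[0]}(0)|=\Big|\frac1{2\pi}\int_0^{2\pi}\Delta(0,\theta)\,
\partial_\theta\varphi\,d\theta\Big|
\le K\eps\delta\max_{\theta\in\RR}|\Delta(0,\theta)|\le K\eps\delta N.
$$
Since $|\psi|$ increases with $|\tau|$, this gives
$N_0\le K\eps\delta N+K\eps\hat N_0/\kappa$.

Adding these bounds, we obtain
$$
N\le KMe^{-V}+K\eps(\delta+\kappa^{-1})N .
$$
For large $\kappa$ and small $\delta$ the last term is at most $N/2$. Thus
$N\le KMe^{-V}$.

Now take $v=0$ in~\eqref{duhamel}. The first terms with $n\ge2$ add up to $\OO(Me^{-2V})$,
and $e^{-V}\le\eps$ because $V\ge\omega\tau_*/2$. By~\eqref{boundE}, the terms $E_n(0)$,
together with $k^{[0]}(0)$, contribute $\OO(\eps N)$. This proves the proposition for
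$v=0$.

For $v\in(-T,T)$ we follow the real characteristics $d\varphi/dv=-\Phi'-b_1$
of~\eqref{eqk}, along which $dk/dv=b_2k$. We find
$$
k(v,\varphi)=\big(1+\OO(\eps\delta)\big)\,k\big(0,\varphi+\Phi(v)+\OO(\eps\delta)\big),
$$
where the angle on the right is real. Inserting the formula for $v=0$ completes the
proof.\qed

\section{The invariant manifolds}\label{sec:manifolds}

\subsection{The critical points. Proof of Lemma~\ref{lem:points}}
Let $|\nu|\le\beta_*\delta$. In the scaled variables, the terms coming from
$\bar f,\bar g,\bar h$ are $\OO(\eps_1)$ in $C^2$ on bounded sets, where
$\eps_1=\eps(\delta+\nu^2/\delta^2)$. For small $\delta$, this number is small if $q>0$ or
if $\beta_*$ is small.

Without these terms, $(0,0,\pm1)$ are critical points. The Jacobian there is a normal
matrix. Its eigenvalues are $\pm2/d$ and a conjugate pair with real part
$\nu/(d\delta)\mp1$ and imaginary part of order $1/\delta$. Its inverse is uniformly
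bounded. So are the second derivatives of the vector field, because the only large term is
a linear rotation. The implicit function theorem gives
$S_\pm=(0,0,\pm1)+\OO(\eps_1)$. The eigenvalues of a normal matrix move by $\OO(\eps_1)$
under a perturbation of that size, so the type of the critical points is preserved.

Let $p-S_-=(X,Y,Z)$ and $Q=X^2+Y^2-Z^2$. The rotation does not contribute to $\dot Q$, and
therefore $\dot Q\ge|p-S_-|^2/K$ on a ball of fixed radius. Along a backward orbit in this
ball, $|p-S_-|^2$ is integrable and has bounded derivative, so it tends to zero. The point
$S_+$ is treated in the same way.\qed

\subsection{The contraction. Proof of Theorem~\ref{thm:manifolds}}
We treat the unstable manifold. For the stable one, replace $t\le0$ by $t\ge0$ and
$-\infty$ by $+\infty$.

\subsubsection{Setting}
We regard~\eqref{scaled} as a system for four independent unknowns
$\zeta_+,\zeta_-,z,\eta$. Along its solutions, $\chi=\zeta_+\zeta_-+z^2-1-\eta$ satisfies
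$\dot\chi=-2z\chi$. Hence a solution with $\chi(0)=0$ is an orbit of our vector field.

Fix $(v,\theta)\in D_{\kappa_0,T}\times\TT_4$. We look for a solution on $t\le0$ that stays
close to $p^0(t)$ and satisfies~\eqref{coords} at $t=0$, which implies $\chi(0)=0$. Let
$$
c(t)=\cosh(v+t),\qquad \rho(t)=\min\{1,\ell+|t|\}\ge\ell .
$$
We have $|c(t)|^2=\sinh^2(\re v+t)+\ell^2$ and $|\re v|<T\ell$. Moreover,
$\Phi_0(v+t)-\Phi_0(v)$ has bounded imaginary part. Consequently
\begin{equation}\label{sizes}
|c(t)|\asymp\rho(t)e^{|t|},\qquad |\zeta^0_\pm(t)|\asymp|c(t)|^{-1},\qquad
|p^0(t)|\le K/\rho(t),
\end{equation}
where $\zeta_\pm^0,z^0$ are the components of $p^0$. For fixed $m>0$ and $n>1$, it follows
that
\begin{equation}\label{integrals}
\int_{-\infty}^t\Big|\frac{c(t)}{c(s)}\Big|^m\frac{ds}{\rho(s)^n}\le\frac K{\rho(t)^{n-1}},
\qquad
\int_t^0\Big|\frac{c(s)}{c(t)}\Big|^m\frac{ds}{\rho(s)^{m+n}}
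\le\frac K{\rho(t)^m\ell^{n-1}}.
\end{equation}
Indeed, the first integrand is at most $Ke^{-m|t-s|}\rho(s)^{-n}$, and the second is at
most $\rho(t)^{-m}$ times this. One then integrates the power where $\rho(s)<1$, and the
exponential where $\rho(s)=1$.

Write $\zeta_\pm=\zeta^0_\pm+\xi_\pm$ and $z=z^0+\xi_z$. System~\eqref{scaled} becomes
\begin{align*}
\dot\eta&=\lambda z^0\eta+\lambda\xi_z\eta+\eps G(p),\\
\dot\xi_z&=-2z^0\xi_z+B\eta-\xi_z^2+\eps H(p),\\
\dot\xi_\pm&=(\dot\zeta^0_\pm/\zeta^0_\pm)\,\xi_\pm-(1\pm i\gamma)\xi_z\zeta_\pm
 +\eps F_\pm(p).
\end{align*}
The linear part is triangular. For $\xi=(\eta,\xi_z,\xi_+,\xi_-)$ we define
$\mathcal T\xi=(\tilde\eta,\tilde\xi_z,\tilde\xi_+,\tilde\xi_-)$ one component after
another:
\begin{align*}
\tilde\eta(t)&=\int_{-\infty}^t\frac{c(t)^\lambda}{c(s)^\lambda}
 \big[\lambda\xi_z\eta+\eps G(p)\big]\,ds,\\
\tilde\xi_z(t)&=\int_0^t\frac{c(s)^2}{c(t)^2}\big[B\tilde\eta-\xi_z^2+\eps H(p)\big]\,ds,\\
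\tilde\xi_\pm(t)&=\zeta^0_\pm(t)\Big(\sqrt{1+c(0)^2\tilde\eta(0)}-1\Big)
 +\int_0^t\frac{\zeta^0_\pm(t)}{\zeta^0_\pm(s)}
 \big[\eps F_\pm(p)-(1\pm i\gamma)\tilde\xi_z\zeta_\pm\big]\,ds.
\end{align*}
A fixed point of $\mathcal T$ solves~\eqref{scaled} and satisfies~\eqref{coords} at $t=0$.
We work with continuous functions on $t\le0$ and the norm
$$
\|\xi\|=\sup_{t\le0}\,\max\big\{\rho^3|\eta|,\ \ell^{1/2}\rho^{3/2}|\xi_z|,\
\ell\rho\,|\xi_+|,\ \ell\rho\,|\xi_-|\big\}.
$$

\subsubsection{The fixed point}
Let $\|\xi\|\le c_0\ell$, where $c_0\le1$ is a small constant, and put
$\varrho=\eps\delta+\|\xi\|^2/\ell$. Since $\rho\ge\ell$,
\begin{equation}\label{deviation}
|p-p^0|\le K\|\xi\|/(\ell\rho).
\end{equation}
In particular $|p|\le K/\rho\le K/(\kappa_0\delta)$, so~\eqref{boundsFGH} applies if
$\kappa_0$ is large. We estimate the components of $\mathcal T\xi$ in order.
\begin{enumerate}
\item The bracket in $\tilde\eta$ is at most $K\varrho\rho^{-4}$. The first inequality
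in~\eqref{integrals} gives $|\tilde\eta|\le K\varrho\rho^{-3}$.
\item For $t\le s\le0$, the bracket in $\tilde\xi_z$ is at most
$K\varrho\rho(s)^{-3}\le K\varrho\rho(t)^{1/2}\rho(s)^{-7/2}$. The second inequality, with
$m=2$ and $n=3/2$, gives $|\tilde\xi_z|\le K\varrho\ell^{-1/2}\rho^{-3/2}$.
\item We have $|c(0)^2\tilde\eta(0)|\le K\varrho/\ell\le K(\kappa_0^{-1}+c_0^2)\le1/2$, so
the square root is well defined. The bracket in $\tilde\xi_\pm$ is at most
$K\varrho\ell^{-1/2}\rho^{-5/2}$. By~\eqref{sizes} and the second inequality, with $m=1$
and $n=3/2$, we get $|\tilde\xi_\pm|\le K\varrho/(\ell\rho)$.
\end{enumerate}
Thus $\|\mathcal T\xi\|\le K_1(\eps\delta+\|\xi\|^2/\ell)$, with $K_1$ independent of
$\kappa_0$. Let $R_1=2K_1\eps\delta$. For large $\kappa_0$, the map $\mathcal T$ sends the
ball of radius $4R_1$ into the closed ball of radius $R_1$. Each value
$(\mathcal T\xi)(t)$ is holomorphic in $\xi$, so by Cauchy's inequality $\mathcal T$ has
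Lipschitz constant at most $1/3$ on the smaller ball. Let $\xi$ be its fixed point there,
and define
$$
\eta^\uns(v,\theta)=\eta(0).
$$

The iterates $(\mathcal T^n0)(t)$ are holomorphic in $(v,\theta)$ and continuous in
$\sigma$, and they converge uniformly. Hence $\eta^\uns$ has both properties. The first
bound in~\eqref{boundeta} follows from $\|\xi\|\le R_1$. For the second, write
$$
\eta^\uns-\eps\eta_0^\uns=\int_{-\infty}^0\frac{c(0)^\lambda}{c(s)^\lambda}
\big[\lambda\xi_z\eta+\eps\big(G(p)-G(p^0)\big)\big]\,ds.
$$
By~\eqref{boundsFGH} and~\eqref{deviation}, the bracket is at most
$K\eps^2\delta^2\ell^{-1}\rho^{-4}$, and~\eqref{integrals} gives the bound.

\subsubsection{Identification with the unstable manifold}
Let $(v,\theta)$ be real. Then $\ell=\rho=1$, the orbit $p(t)$ is real, and
$|p(t)-p^0(t)|\le K\eps\delta$ for all $t\le0$. By Lemma~\ref{lem:points}, $p(t)\to S_-$ as
$t\to-\infty$. Moreover $\dot z>0$ on $[-1,0]$, and $z(t)\le\tanh(v-1)+K\delta$ for
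$t\le-1$. So $p(0)$ is the first point of its orbit in the plane $z=\tanh v$.

In particular, for fixed $v$, different angles $\theta$ give different orbits. The orbits
in $W^\uns(S_-)\setminus\{S_-\}$ form a circle, and a continuous injection of a circle into
a circle is onto. Hence all these orbits are obtained.\qed

\section{The equation for the difference. Proof of Theorem~\ref{thm:difference}}
\label{sec:difference}
We apply Theorem~\ref{thm:manifolds} with $2T+1$ in place of $T$, and take
$\kappa_1\ge2\kappa_0$ large. Then $\delta/\ell$ is as small as we wish on
$D'=D_{\kappa_1/2,2T+1}$. The disc of radius $\ell(v)/2$ around a point $v\in D$ lies
in~$D'$. So, by Cauchy's inequality, a bound by a power of $\ell$ on $D'$ gives a bound for
the $v$-derivative on $D$ with one more factor $K/\ell$. Throughout this section
$z=\tanh v=\OO(1/\ell)$.

\subsection{The linear equation}
In the coordinates~\eqref{coords}, system~\eqref{scaled} gives $\dot v=1+A$ and
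$\dot\theta=-\omega-\gamma z+\eps\Theta$, where
$$
A=(B\eta+\eps H)\cosh^2v,\qquad
\Theta=\frac1{2i}\Big(\frac{F_+}{\zeta_+}-\frac{F_-}{\zeta_-}\Big).
$$
The real graphs of $\eta^\uns$ and $\eta^\sta$ are open pieces of invariant surfaces. Hence
both functions satisfy
\begin{equation}\label{invariance}
\partial_v\eta-\Omega\,\partial_\theta\eta=\lambda z\eta+E,\qquad
\Omega=\frac{\omega+\gamma z-\eps\Theta}{1+A},\qquad
E=\frac{\eps G-\lambda z\eta A}{1+A},
\end{equation}
first for real $(v,\theta)$, and then everywhere by analytic continuation.

We estimate the coefficients as functions of $(v,\theta,\eta)$. On the disc
$|\eta|\le c_1\ell^{-2}$, with $c_1$ a small constant, \eqref{boundsFGH} gives
$$
|A|\le\tfrac12,\qquad |\Theta|\le K\delta\ell^{-2},\qquad
|\Omega|\asymp\delta^{-1},\qquad |G|\le K\delta\ell^{-4}.
$$
On the much smaller disc $|\eta|\le K\eps\delta\ell^{-3}$, which contains $\eta^\uns$ and
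$\eta^\sta$, Cauchy's inequality bounds the $\eta$-derivatives of these functions by the
same quantities times $K\ell^2$. On that disc we therefore have
$$
|A|\le K\eps\delta\ell^{-1},\qquad |E|\le K\eps\delta\ell^{-4},\qquad
|\partial_\eta\Omega|\le K\delta^{-1}\ell^2,\qquad
|\partial_\eta E|\le K\eps\delta\ell^{-2}.
$$
On $D$ we also have $|\partial_v\eta^\sta|\le K\eps\delta\ell^{-4}$.
Solving~\eqref{invariance} for the $\theta$-derivative gains a factor~$\delta$:
$$
|\partial_\theta\eta^\sta|\le K\eps\delta^2\ell^{-4}.
$$

We now subtract the two equations~\eqref{invariance}. With a superscript $\uns$ denoting
evaluation at $\eta=\eta^\uns$, the result is
\begin{equation}\label{eqDelta}
\partial_v\Delta=\Omega^\uns\partial_\theta\Delta+(\lambda z+b_2)\Delta,\qquad
b_2=\int_0^1\big(\partial_\eta\Omega\;\partial_\theta\eta^\sta+\partial_\eta E\big)
\Big|_{\eta=\eta^\sta+s\Delta}\,ds .
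\end{equation}
By the bounds above, $|b_2|\le K\eps\delta\ell^{-2}$.

\subsection{The new angle}
We choose $\varphi$ so that $\Omega^\uns\partial_\theta\varphi$ does not depend on
$\theta$. Define $\tilde A$ on $D'\times\TT_4$ by
$\Omega^\uns=(\omega+\gamma z)/(1+\tilde A)$. Then
\begin{equation}\label{Atilde}
\tilde A=A^\uns+\OO(\eps\delta^2\ell^{-2})=\OO(\eps\delta\ell^{-1}).
\end{equation}
Set
$$
\varphi(v,\theta)=\int_0^\theta\frac{1+\tilde A(v,s)}{1+\tilde A^{[0]}(v)}\,ds,\qquad
\Phi'(v)=\frac{\omega+\gamma z}{1+\tilde A^{[0]}(v)},\qquad \Phi(0)=0.
$$
Then $\Omega^\uns\partial_\theta\varphi=\Phi'$. Since
$\Phi'=\omega(1+\OO(\delta/\ell))$, we have $\re\Phi'\ge\omega/2$.

The function $\varphi-\theta$ is periodic in $\theta$. By~\eqref{Atilde}, it and its
$\theta$-derivative are $\OO(\eps\delta/\ell)$. Hence $\varphi(v,\cdot)$ is injective on
$\TT_3$, its image contains $\TT_2$, and it maps $\TT_1$ into $\TT_2$. So the identity
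$\Delta=\cosh^\lambda v\;k(v,\varphi)$ defines $k$ on $D\times\TT_2$,
and~\eqref{boundphi} follows from~\eqref{boundeta}. In the variables $(v,\varphi)$,
equation~\eqref{eqDelta} is~\eqref{eqk} with $b_1=-\partial_v\varphi$. By Cauchy's
inequality, $|b_1|\le K\eps\delta\ell^{-2}$. All these functions are real for real
arguments.

\subsection{The phase}
It remains to prove~\eqref{phase}, for which we need the average of $A^\uns$. Put
$h_*=\bar h_3(i\ee)^{[0]}$ and $g_*=\bar G_4(i\ee)^{[0]}$.

The averages of $\bar h_3$ and $\bar G_4$ over the circle $(ar\cos\theta,ar\sin\theta,z)$
are real homogeneous polynomials in $(r,z)$, even in $r$. On the sphere $r^2=1-z^2$ they
become polynomials in $z$. The coefficients of $z^3$ and $z^4$, respectively, are their
values at $(r,z)=(i,1)$, namely $h_*$ and $g_*$. In particular $L_0$ is real.

By~\eqref{leading}, and in the notation of Section~\ref{sec:manifolds},
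$$
G(p^0(t))^{[0]}=\frac{2\delta g_*}{a^2d}\,(z^0)^4+\OO(\delta\rho^{-3}+\delta^2\rho^{-5}).
$$
The leading term can be integrated by means of the identity
$$
\frac{d}{dt}\,\frac{(z^0)^3}{c^\lambda}=\frac{3(z^0)^2-(3+\lambda)(z^0)^4}{c^\lambda}.
$$
Bounding the other terms with~\eqref{integrals}, and using~\eqref{boundeta}, we obtain
$$
(\eta^\uns)^{[0]}=-\frac{2\eps\delta g_*}{a^2(3d+2)}\,z^3
+\OO(\eps\delta\ell^{-2}+\eps\delta^2\ell^{-4}).
$$
The point with coordinates $(v,\theta,\eta^\uns)$ is within $K\eps\delta\ell^{-2}$ of
$P(v,\theta)$. So~\eqref{boundsFGH} and~\eqref{leading} give
$$
(H^\uns)^{[0]}=\frac{\delta h_*}d\,z^3+\OO(\delta\ell^{-2}+\delta^2\ell^{-4}).
$$
Now $B/a^2=\gamma_2/d$ and $z^3\cosh^2v=-z+\sinh v\cosh v=-z+\OO(1)$. By
definition~\eqref{defL0} of $L_0$,
$$
(A^\uns)^{[0]}=-\eps\delta L_0z+\OO(\eps\delta+\eps\delta^2\ell^{-2}).
$$
Together with~\eqref{Atilde} and the definition of $\Phi'$, this yields
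$$
\Phi'(v)=\omega+\Big(\gamma+\eps\,\frac{\alpha_0L_0}d\Big)\tanh v
+\OO(\eps+\eps\delta\ell^{-2}).
$$
The integral of $\delta\ell^{-2}$ along the real or the imaginary axis in $D$ is bounded.
Integrating from $0$ gives~\eqref{phase}.\qed

\begin{thebibliography}{GGSZ21}

\bibitem[BCS13]{BCS13}
I.~Baldom\'a, O.~Castej\'on, and T.~M. Seara.
Exponentially small heteroclinic breakdown in the generic Hopf-zero singularity.
{\em J. Dynam. Differential Equations}, 25(2):335--392, 2013.

\bibitem[BCS18a]{BCS18a}
I.~Baldom\'a, O.~Castej\'on, and T.~M. Seara.
Breakdown of a 2D heteroclinic connection in the Hopf-zero singularity (I).
{\em J. Nonlinear Sci.}, 28, 2018. Quoted from arXiv:1608.01115, August 2016.

\bibitem[BCS18b]{BCS18b}
I.~Baldom\'a, O.~Castej\'on, and T.~M. Seara.
Breakdown of a 2D heteroclinic connection in the Hopf-zero singularity (II): the generic
case. {\em J. Nonlinear Sci.}, 28(4):1489--1549, 2018.

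\bibitem[BIS20]{BIS20}
I.~Baldom\'a, S.~Ib\'a\~nez, and T.~M. Seara.
Hopf-zero singularities truly unfold chaos.
{\em Commun. Nonlinear Sci. Numer. Simul.}, 84:105162, 2020.

\bibitem[BS06]{BS06}
I.~Baldom\'a and T.~M. Seara.
Breakdown of heteroclinic orbits for some analytic unfoldings of the Hopf-zero singularity.
{\em J. Nonlinear Sci.}, 16(6):543--582, 2006.

\bibitem[Cas15]{Cas15}
O.~Castej\'on.
{\em Study of invariant manifolds in two different problems: the Hopf-zero singularity and
neural synchrony}. PhD thesis, 2015.

\bibitem[DIKS13]{DIKS13}
F.~Dumortier, S.~Ib\'a\~nez, H.~Kokubu, and C.~Sim\'o.
About the unfolding of a Hopf-zero singularity.
{\em Discrete Contin. Dyn. Syst.}, 33(10):4435--4471, 2013.

\bibitem[DS92]{DS92}
A.~Delshams and T.~M. Seara.
An asymptotic expression for the splitting of separatrices of the rapidly forced pendulum.
{\em Comm. Math. Phys.}, 150(3):433--463, 1992.

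\bibitem[Gel97]{Gel97}
V.~G. Gelfreich.
Melnikov method and exponentially small splitting of separatrices.
{\em Phys. D}, 101(3-4):227--248, 1997.

\bibitem[GGSZ21]{GGSZ21}
O.~M.~L. Gomide, M.~Guardia, T.~M. Seara, and C.~Zeng.
On small breathers of nonlinear Klein-Gordon equations via exponentially small homoclinic
splitting. arXiv:2107.14566, 2021.

\bibitem[GH90]{GH90}
J.~Guckenheimer and P.~Holmes.
{\em Nonlinear oscillations, dynamical systems, and bifurcations of vector fields}.
Springer, 1990.

\bibitem[Gul26]{Gul26}
A.~Gulkanov.
Asymptotics of separatrix splitting in Gallavotti's problem. arXiv:2611.40132, 2026.

\bibitem[Laz84]{Laz84}
V.~F. Lazutkin.
Splitting of separatrices for the Chirikov standard map. VINITI preprint (Russian), 1984.

\bibitem[LMS03]{LMS03}
P.~Lochak, J.-P. Marco, and D.~Sauzin.
On the splitting of invariant manifolds in multidimensional near-integrable Hamiltonian
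systems. {\em Mem. Amer. Math. Soc.}, 163(775), 2003.

\bibitem[Sau01]{Sau01}
D.~Sauzin.
A new method for measuring the splitting of invariant manifolds.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 34(2):159--221, 2001.

\end{thebibliography}
\end{document}
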